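\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Short proofs for nonlocal diffusion systems]{Harnack-type inequalities and traveling waves for nonlocal diffusion systems: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

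\begin{abstract}
In this paper, we give short, self-contained proofs of the $\ell^1$-norm Harnack-type inequality of Chen and Wu and of its two applications to non-cooperative nonlocal diffusion systems, all under the original hypotheses. The Harnack-type inequality follows, with an explicit constant, from a single chain of integral inequalities. As the first application, we determine the minimal wave speed by averaging the logarithm of the wave profile; this replaces the rescaling arguments. As the second, we obtain the decay of the profile at negative infinity from Fourier inversion and one residue, without Ikehara's theorem or Riesz projections.
\end{abstract}

\maketitle

\section{Introduction}

A Harnack inequality prevents a positive solution from changing size too quickly. For traveling waves of non-cooperative systems, such control takes over part of the role of the comparison principle; see Girardin \cite{Gi} and Lam et al.\ \cite{LWZ} for random diffusion. For scalar nonlocal equations with drift, a bound on the logarithmic derivative was obtained by Zhang et al.\ \cite{ZLW}, following the lattice result of Chen and Guo \cite{CG}. Heterogeneous scalar operators are treated, under further conditions on the kernel, in \cite{CH,TZ}.

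Recently, Chen and Wu \cite{CW} proved a Harnack-type inequality for the $\ell^1$-norm of a positive solution of a system with arbitrary coupling. From it they derived the minimal speed and the leading-edge behavior of waves in a network epidemic model. Our purpose is to simplify the proofs of all three theorems. No result of \cite{CW} is used.

We write $J*p(s)=\int_\R J(y)p(s-y)\,dy$, and $|\cdot|$ is the $\ell^1$-norm of a vector. The kernel is subject to the following standing condition.
\begin{enumerate}
\item[(J0)] $J\ge0$, $\int_\R J=1$, and $J$ is continuous and positive at the origin.
\end{enumerate}

\begin{theorem}[$\ell^1$-norm Harnack-type inequality]\label{thmH}
Let {\rm(J0)} hold, let $c\neq0$, and let $P_1,P_2$ be real $n\times n$ matrices. Let $\mathcal D(s)$ be a continuous diagonal matrix whose diagonal entries lie in $[d_{\min},d_{\max}]\subset(0,\infty)$. There is a constant $M=M(J,c,d_{\min},d_{\max},P_1,P_2)$ such that every $p\in\mathcal C^1(\R;(0,\infty)^n)$ with
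\begin{equation}\label{lin}
P_1p\le cp'-\mathcal D(s)(J*p-p)\le P_2p\quad\text{on }\R
\end{equation}
has the following properties.
\begin{enumerate}[(a)]
\item $\left|\sum_ip_i'(s)\right|\le M|p(s)|$ for all $s\in\R$.
\item $e^{-Mr}\le|p(\xi+s)|/|p(\xi)|\le e^{Mr}$ for all $\xi\in\R$ and $|s|\le r$.
\end{enumerate}
\end{theorem}

The proof in \cite{CW} passes to an integral inequality for the logarithmic derivative and makes the solution monotone by an exponential weight. It then fixes a window on which $J$ is positive, proves a doubling estimate across that window, and uses a second estimate to convert doubling into a bound on the convolution. This two-step scheme is familiar from delay inequalities \cite{LSS}, where repeated integration is also used to sharpen constants \cite{Dix}. We keep the exponential weight, but bound the convolution directly by the single chain \eqref{chain}. No window or doubling estimate is needed, and the kernel enters through one weighted second moment.

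The applications concern the model
\begin{equation}\label{model}
\begin{cases}
u_t=d_0(J*u-u)+\delta(K-u)-g_0(u,v),\\
v_t=D(J*v-v)+g(u,v),
\end{cases}\qquad x\in\R,\ t>0,
\end{equation}
for susceptibles $u$ and infected classes $v=(v_1,\dots,v_n)$. Here $D=\diag(d_1,\dots,d_n)$, the constants $d_0,\dots,d_n,\delta,K$ are positive, $g=(g_1,\dots,g_n)$, and
\[
g_0(u,v)=u\sum_{i,j}g^0_{ij}(v_j),\qquad g_i(u,v)=u\sum_jg^0_{ij}(v_j)+\sum_jm_{ij}v_j\quad(1\le i\le n).
\]
The matrix $\MM=[m_{ij}]$ has $m_{ij}\ge0$ for $i\ne j$ and $m_{ii}\le0$. Conditions (C1)--(C4) of \cite{CW}, which are always in force, read as follows.
\begin{enumerate}
\item[(C)] Each $g^0_{ij}\in\mathcal C^2(\R)$ vanishes at $0$ and is nondecreasing and concave on $[0,\infty)$. It is positive on $(0,\infty)$ if $(g^0_{ij})'(0)>0$.
\end{enumerate}

Larger savings occur in the applications. In \cite{CW}, nonexistence, persistence and the critical wave rest on a series of rescaling limits and on the construction of exponential solutions of the linearized system. We derive all three from one inequality (Proposition~\ref{propA}), obtained by dividing the equation for $v_i$ by $v_i$ and applying Jensen's inequality on an interval. The underlying use of geometric means goes back to Kingman \cite{Ki}. For the decay at the leading edge, \cite{CW} combines the Tauberian method of Carr and Chmaj \cite{CC} with Riesz projections. We shift a contour instead, as is customary for functional differential equations \cite{MP}, and read off the leading coefficient from positivity.

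\subsection{Notations}
Inequalities between vectors are componentwise, and $1_n=(1,\dots,1)^\top$. For a matrix $A$, we denote by $\|A\|$ its $\ell^1$ operator norm and by $\Lambda_1(A)$ the largest real part of its eigenvalues. We call $A$ \emph{essentially nonnegative} if its off-diagonal entries are nonnegative. For such matrices we use the following facts.
\begin{enumerate}[1.]
\item $e^{tA}\ge0$ for $t\ge0$, and $\Lambda_1(A)$ is nondecreasing in the entries of $A$. If $A\psi\le a\psi$ for a positive vector $\psi$, then $\Lambda_1(A)\le a$.
\item If $A$ is irreducible, then $e^A$ has positive entries, and $\Lambda_1(A)$ is an algebraically simple eigenvalue with positive left and right eigenvectors. Normalized to have norm $1$, these are the \emph{Perron vectors}.
\item If $\Lambda_1(A)<0$, then $q=\int_0^\infty e^{tA}1_n\,dt$ is positive and $Aq=-1_n$.
\item $\Lambda_1(A)$ is a convex function of the diagonal of $A$ (Cohen \cite{Co}).
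\end{enumerate}

\subsection{Minimal speed and decay of traveling waves}
Substituting $(u,v)=(U,V)(x+ct)$ in \eqref{model} gives
\begin{equation}\label{tw}
\begin{cases}
cU'=d_0(J*U-U)+\delta(K-U)-g_0(U,V),\\
cV'=D(J*V-V)+g(U,V)
\end{cases}\quad\text{on }\R.
\end{equation}

\begin{definition}
A \emph{positive solution} is a bounded $\mathcal C^1$ solution of \eqref{tw} with positive components (continuity suffices if $c=0$). It is a \emph{traveling wave} if $(U,V)(-\infty)=E_0:=(K,0)$ and every component has a positive lower limit at $+\infty$.
\end{definition}

The remaining hypotheses are:
\begin{enumerate}
\item[(J1)] $\int_\R J(y)e^{\lambda|y|}dy<\infty$ for every $\lambda\geq 0$;
\item[(J2)] $J$ is even;
\item[(G1)] every $g^0_{ij}$ is bounded on $[0,\infty)$;
\item[(G2)] the matrix $B:=[(g^0_{ij})'(0)]$ is not zero.
\end{enumerate}
Put $P=D_vg(E_0)=KB+\MM$ and $m(\lambda)=\int_\R J(y)e^{-\lambda y}dy-1$, and define
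\begin{gather*}
Q_c(\lambda)=m(\lambda)D+P-c\lambda I_n,\qquad \kappa_c(\lambda)=\Lambda_1(Q_c(\lambda)),\\
\Delta_c(\lambda)=c\lambda-d_0m(\lambda)+\delta,\qquad c^*=\inf_{\lambda>0}\kappa_0(\lambda)/\lambda.
\end{gather*}

\begin{theorem}\label{thmE}
Let {\rm(C)} and {\rm(J0)--(J2)} hold, and let $P$ be irreducible.
\begin{enumerate}[(a)]
\item If $\Lambda_1(P)<0$, there is no traveling wave of any speed.
\item If $\Lambda_1(P)>0$, there is no traveling wave of speed $c<c^*$.
\item If $\Lambda_1(P)>0>\Lambda_1(\MM)$ and {\rm(G1)} holds, there is a traveling wave of each speed $c\ge c^*$.
\end{enumerate}
\end{theorem}

For $\Lambda_1(P)>0$ and $c\ge c^*$, let $\lambda_c$ and $\nu_c$ be the smallest positive zeros of $\kappa_c$ and $\Delta_c$ (see Lemma~\ref{lemK}). Let $\psi_c$ be the right Perron vector of $Q_c(\lambda_c)$, and set
\[
p_c=\begin{cases}0,&c>c^*,\\1,&c=c^*,\end{cases}\qquad
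\mu_c=\begin{cases}p_c,&\nu_c>\lambda_c,\\p_c+1,&\nu_c=\lambda_c,\\0,&\nu_c<\lambda_c.\end{cases}
\]

\begin{theorem}\label{thmD}
Let {\rm(C)}, {\rm(G2)} and {\rm(J0)--(J2)} hold, let $P$ be irreducible with $\Lambda_1(P)>0$, and let $c\ge c^*$. For every positive solution with $(U,V)(-\infty)=E_0$ there are $A_c,B_c>0$ such that
\[
\lim_{s\to-\infty}\frac{V(s)}{|s|^{p_c}e^{\lambda_cs}}=A_c\psi_c,\qquad
\lim_{s\to-\infty}\frac{K-U(s)}{|s|^{\mu_c}e^{\min\{\lambda_c,\nu_c\}s}}=B_c.
\]
\end{theorem}

Section~\ref{secL} contains the proof of Theorem~\ref{thmH} and two elementary linear lemmas. Theorems~\ref{thmE} and~\ref{thmD} are proved in Sections~\ref{secE} and~\ref{secD}. The fixed-point construction for $c>c^*$ is given in the appendix.

\section{Linear estimates}\label{secL}

\subsection{The Harnack-type inequality}
This subsection uses only (J0).

\begin{lemma}\label{lemH}
Let $a,b>0$ and $\sigma=\int_0^\infty y^2e^{-by}J(-y)\,dy$. If $z\in\mathcal C^1(\R)$ is positive and $z'+bz\ge a\,J*z$, then $a^2\sigma\,J*z\le2z$.
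\end{lemma}

\begin{proof}
Put $f(s)=e^{bs}z(s)$ and $k(y)=ae^{-by}J(-y)$. The hypothesis reads
\[
f'(s)\ge h(s):=ae^{bs}J*z(s)=\int_\R k(y)f(s+y)\,dy .
\]
Thus $f$ is nondecreasing, and hence so is $h$. In particular $f(s+r)\ge rh(s)$ for $r\ge0$. Since $f>0$, Tonelli's theorem gives
\begin{equation}\label{chain}
f(s)\ge\int_0^\infty h(s-t)\,dt\ge\int_0^\infty k(y)\int_0^yf(s+r)\,dr\,dy\ge h(s)\int_0^\infty k(y)\frac{y^2}{2}\,dy=\frac{a\sigma}2\,h(s),
\end{equation}
where in the second inequality we kept only $0<t<y$ and set $r=y-t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmH}]
Reflecting $p$, $J$ and $\mathcal D$ if necessary, we may take $c>0$. Let $z=|p|$ and $b=(d_{\max}+\max\{\|P_1\|,\|P_2\|\})/c$. Adding the rows of \eqref{lin} yields
\[
\frac{d_{\min}}c\,J*z-bz\le z'\le\frac{d_{\max}}c\,J*z+bz .
\]
By the left inequality, Lemma~\ref{lemH} applies with $a=d_{\min}/c$, and $\sigma>0$ by (J0). Hence $|z'|\le Mz$ with
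\begin{equation}\label{M}
M=b+\frac{2c\,d_{\max}}{d_{\min}^2\,\sigma}.
\end{equation}
This is (a), and (b) follows by integrating $z'/z$.
\end{proof}

By \eqref{M}, one constant $M$ serves for all $c$ in a compact subset of $\R\setminus\{0\}$.

\subsection{A maximum principle}

\begin{lemma}\label{lemMP}
Let $c\in\R$, and let $A$ be essentially nonnegative with $\Lambda_1(A)<0$. If $w\in\mathcal C^1(\R;\R^n)$ is bounded above and $cw'\le D(J*w-w)+Aw$, then $w\le0$. For $c=0$, continuity of $w$ suffices.
\end{lemma}

\begin{proof}
Take $q>0$ with $Aq=-1_n$. Suppose that $\tau:=\max_j\sup w_j/q_j$ is positive, and let $j=i$ attain the maximum. If $s_k$ maximizes $w_i(s)-s^2/k$, then $w_i(s_k)\to\tau q_i$ and $cw_i'(s_k)=2cs_k/k\to0$. Since $w\le\tau q$ everywhere, the $i$-th inequality at $s_k$ gives in the limit $0\le\tau(Aq)_i=-\tau$, a contradiction.
\end{proof}

\subsection{The characteristic functions}
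From now on, (J0)--(J2) hold and $P$ is irreducible.

\begin{lemma}\label{lemK}
Suppose that $\Lambda_1(P)>0$. Then $c^*>0$ and $\kappa_c(\lambda)\ge\Lambda_1(P)-c\lambda$ on $\R$. Moreover:
\begin{enumerate}[(a)]
\item If $c<c^*$, then $\kappa_c>0$ on $[0,\infty)$.
\item If $c\ge c^*$, then $\kappa_c$ has a smallest positive zero $\lambda_c$, of multiplicity $p_c+1$, and $\kappa_c>0$ on $(-\infty,\lambda_c)$. If $c>c^*$, then $\kappa_c'(\lambda_c)<0$.
\item $\Delta_c$ has exactly one positive zero $\nu_c$. It is simple, and $\Delta_c>0$ on $[0,\nu_c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $m''>0$ and $m(\lambda)=\int J(y)(\cosh\lambda y-1)\,dy\ge\frac12\lambda^2\int y^2J(y)\,dy$. As $\Delta_c(0)=\delta>0$, this gives (c). The simple eigenvalue $F(t)=\Lambda_1(tD+P)$ is real analytic in $t$. By Facts 1 and 4, $F'\ge\min_id_i>0$ and $F''\ge0$. Therefore $\kappa_0=F\circ m$ satisfies
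\[
\kappa_0''>0,\qquad\kappa_0(\lambda)\ge\Lambda_1(P)+m(\lambda)\min_id_i .
\]
So the infimum defining $c^*$ is positive and attained. The remaining claims follow from $\kappa_c(\lambda)=\kappa_0(\lambda)-c\lambda$ and $\kappa_c''>0$.
\end{proof}

\section{Existence and nonexistence of traveling waves}\label{secE}

\subsection{Estimates for positive solutions}
Let $G(u,v)=Pv-g(u,v)$, so that
\[
G_i(u,v)=(K-u)(Bv)_i+u\sum_j\big(B_{ij}v_j-g^0_{ij}(v_j)\big).
\]
By (C), $0\le g_0(u,v)\le\|B\|u|v|$ for $u\ge0$, $v\ge0$. If also $u\le K$ and $|v|\le N$, then
\begin{equation}\label{G}
0\le(K-u)Bv\le G(u,v)\le C(K-u+|v|)\,|v|\,1_n ,
\end{equation}
where $C$ depends on $N$. With $W=K-U$, system \eqref{tw} becomes
\begin{align}
cW'&=d_0(J*W-W)-\delta W+g_0(U,V),\label{eqW}\\
cV'&=D(J*V-V)+PV-G(U,V).\label{eqV}
\end{align}
In this subsection, $(U,V)$ is a positive solution with $|V|\le N$.

\begin{lemma}\label{lemU}
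We have $u_0\le U\le K$, where $u_0=\delta K/(\delta+\|B\|N)$. If $|V(s)|\le Ce^{\varepsilon s}$ on $\R$, where $\varepsilon>0$ and $\Delta_c(\varepsilon)>0$, then $W(s)\le C'e^{\varepsilon s}$ on $\R$ for some $C'$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lemMP}, with $n=1$ and $D=d_0$, three times: to $U-K$ with $A=-\delta$; to $u_0-U$ with $A=-\delta-\|B\|N$; and to $W-C'e^{\varepsilon s}$ with $A=-\delta$ and $C'\Delta_c(\varepsilon)=\|B\|KC$.
\end{proof}

In the rest of this subsection, $c$ lies in a compact set $\mathcal I\subset\R\setminus\{0\}$. Constants depend on $N$, $\mathcal I$ and the data of \eqref{model}, but not on the solution. We write $\ell=\log|V|$ and $\ell_i=\log V_i$. Irreducibility turns Theorem~\ref{thmH} into a componentwise estimate.

\begin{lemma}\label{lemC}
There is a constant $M$ such that $|\ell'|\le M$ and $\ell-M\le\ell_i\le\ell$ on $\R$ for every $i$.
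\end{lemma}

\begin{proof}
Since $J$ is even, reflection allows us to take $c>0$. By concavity and Lemma~\ref{lemU},
\[
P_1V\le g(U,V)\le PV,\qquad P_1:=\big[u_0g^0_{ij}(N)/N+m_{ij}\big].
\]
Theorem~\ref{thmH} gives $|\ell'|\le M$. By (C), $P_1$ is irreducible along with $P$. Let $A=(P_1-D)/c$, and let $\theta>0$ be a lower bound for the entries of $e^A$. As $V'\ge AV$, the function $t\mapsto e^{(s-t)A}V(t)$ is nondecreasing for $t\le s$. Hence $V(s)\ge e^AV(s-1)$, and
\[
V_i(s)\ge\theta|V(s-1)|\ge\theta e^{-M}|V(s)|.
\]
It remains to enlarge $M$.
\end{proof}

The next proposition is the key estimate. It says that on a long interval where $V$ is small, the mean slope of $\log|V|$ nearly satisfies $\kappa_c\le0$.

\begin{proposition}[Averaged characteristic inequality]\label{propA}
Let $I=[s_1,s_2]$ have length $T>0$, and let $\av{\cdot}$ denote the mean over $I$. Then $\lambda_I:=(\ell(s_2)-\ell(s_1))/T$ lies in $[-M,M]$, and
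\begin{equation}\label{key}
\kappa_c(\lambda_I)\le C\big(\av{|V|}+1/T\big).
\end{equation}
\end{proposition}

\begin{proof}
Write $\lambda=\lambda_I$ and $\psi_i=\exp\av{\ell_i}$. Divide the $i$-th row of \eqref{eqV} by $V_i$ and average:
\begin{equation}\label{avg}
c\av{\ell_i'}+\av{G_i/V_i}=d_i\Big(\int_\R J(y)\av{e^{\ell_i(\cdot-y)-\ell_i}}\,dy-1\Big)+\sum_jP_{ij}\av{e^{\ell_j-\ell_i}} .
\end{equation}

We first bound the right side from below. Lemma~\ref{lemC} gives $|\ell_i(t)-\ell(s)|\le M+M|t-s|$, so
\[
\av{\ell_i(\cdot-y)-\ell_i}=\frac1T\Big(\int_{s_1-y}^{s_1}\ell_i-\int_{s_2-y}^{s_2}\ell_i\Big)\ge-\lambda y-\frac{M(2|y|+y^2)}T .
\]
By Jensen's inequality and $e^{-x}\ge1-x$,
\[
\av{e^{\ell_i(\cdot-y)-\ell_i}}\ge e^{-\lambda y}-\frac{M(2|y|+y^2)e^{M|y|}}T,\qquad \av{e^{\ell_j-\ell_i}}\ge\frac{\psi_j}{\psi_i},
\]
with equality in the last relation when $j=i$. In view of (J1), the right side of \eqref{avg} is at least $d_im(\lambda)+(P\psi)_i/\psi_i-C/T$.

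On the left side, Lemma~\ref{lemC} and \eqref{G} give $|\av{\ell_i'}-\lambda|\le M/T$ and $G_i/V_i\le C(W+|V|)$. Since $0\le W\le K$, we have $|\av{W'}|\le K/T$ and $|\av{W(\cdot-y)-W}|\le K|y|/T$. Averaging \eqref{eqW} therefore gives $\av W\le C(\av{|V|}+1/T)$.

Altogether $Q_c(\lambda)\psi\le C(\av{|V|}+1/T)\psi$, and Fact 1 yields \eqref{key}.
\end{proof}

\begin{corollary}[Decay and persistence]\label{corB}
Let $\Lambda_1(P)>0$ and $\mathcal I\subset[c^*,\infty)$. Let $\gamma>0$ be such that $\kappa_c>0$ on $[0,\gamma]$ for all $c\in\mathcal I$. There are $\eta,C>0$, depending also on $\gamma$, with the following properties.
\begin{enumerate}[(a)]
\item If $|V(s)|\le\eta$, then $|V(t)|\le Ce^{\gamma(t-s)}$ for all $t\le s$.
\item $|V(s)|>\eta$ for all sufficiently large $s$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{lemK}, $\kappa_c(\lambda)\ge k_0>0$ for $c\in\mathcal I$ and $-M\le\lambda\le\gamma$. Choose $T$ and then $\eta$ so that $C(e^{MT}\eta+1/T)<k_0$, with $C$ from \eqref{key}. If $|V(s)|\le\eta$, then $|V|\le e^{MT}\eta$ on $I=[s-T,s]$, so \eqref{key} forces $\lambda_I>\gamma$. That is,
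\[
|V(s-T)|\le e^{-\gamma T}|V(s)|\le\eta .
\]
Iterating this, and using $|\ell'|\le M$ between the points $s-kT$, we obtain (a). If (b) failed, then (a) with $t=0$ and $s\to\infty$ would give $V(0)=0$.
\end{proof}

\subsection{Nonexistence}

\begin{proof}[Proof of Theorem~\ref{thmE} (a) and (b)]
Let $(U,V)$ be a traveling wave. If $\Lambda_1(P)<0$, then \eqref{eqV}, $G\ge0$ and Lemma~\ref{lemMP} give $V\le0$. This proves (a).

Let $\Lambda_1(P)>0$, $c<c^*$ and $c\ne0$. Since $V(-\infty)=0$, we can choose $s_2$ so that $|V|$ is as small as we wish on $(-\infty,s_2]$. We can then choose $s_1$ arbitrarily far to the left with $|V(s_1)|<|V(s_2)|$. This makes the right side of \eqref{key} arbitrarily small, while $\lambda_I\in[0,M]$. That contradicts Lemma~\ref{lemK} (a).

For $c=0$ we use the standard symmetrization of Picone type. Let $\varphi^\top$ be the left Perron vector of $P$, and let $z=\varphi^\top DV$. By \eqref{G}, $G=o(|V|)$ at $-\infty$. So \eqref{eqV} gives $J*z\le(1-\varepsilon)z$ on some half-line $(-\infty,s_2]$, with $\varepsilon>0$. For $I=[s_2-T,s_2]$, the evenness of $J$ and $x+1/x\ge2$ imply
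\[
(1-\varepsilon)T\ge\iint_{I\times I}J(s-t)\frac{z(t)}{z(s)}\,dt\,ds\ge\iint_{I\times I}J(s-t)\,dt\,ds\ge T-\int_\R|y|J(y)\,dy .
\]
This is false for large $T$.
\end{proof}

\subsection{Existence}
Assume the hypotheses of Theorem~\ref{thmE} (c). Put $\chi_i=\sum_j\sup_{[0,\infty)}g^0_{ij}$, and use Fact 3 to fix a vector $q>0$ with $\MM q+K\chi\le0$. The following proposition is proved in the appendix.

\begin{proposition}\label{propS}
For each $c>c^*$ there is a positive solution with $V\le q$ and $(U,V)(-\infty)=E_0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thmE} (c)]
By Lemmas~\ref{lemU} and~\ref{lemC} and Corollary~\ref{corB} (b), every positive solution with $c\ge c^*$ has positive lower limits at $+\infty$. Together with Proposition~\ref{propS}, this settles the case $c>c^*$.

For $c=c^*$, apply Corollary~\ref{corB} with $N=|q|$, $\mathcal I=[c^*,c^*+1]$ and $\gamma=\Lambda_1(P)/(2c^*+2)$, which is admissible by Lemma~\ref{lemK}. Let $(U^k,V^k)$ be given by Proposition~\ref{propS} for the speed $c^*+1/k$. By part (b) of the corollary and $V^k(-\infty)=0$, we can translate so that $|V^k(0)|=\eta$. Then, with constants independent of $k$,
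\[
u_0\le U^k\le K,\qquad V^k_i(s)\ge\eta e^{-M(1+|s|)},\qquad|V^k(s)|\le\min\{N,Ce^{\gamma s}\}\quad\text{on }\R .
\]
By \eqref{tw} the derivatives are uniformly bounded, so a subsequence converges locally uniformly. By dominated convergence in the integrated equations, the limit $(U,V)$ solves \eqref{tw} with $c=c^*$. It inherits the displayed bounds. Hence it is a positive solution, and $|V(s)|\le Ce^{\varepsilon s}$ on $\R$ for all small $\varepsilon>0$. Lemma~\ref{lemU} now gives $(U,V)(-\infty)=E_0$.
\end{proof}

\section{Decay at $-\infty$}\label{secD}

Write $\hat f(\lambda)=\int_\R e^{-\lambda s}f(s)\,ds$. We use the following classical consequence of Fourier inversion, which requires no monotonicity.

\begin{lemma}\label{lemR}
Let $0<\rho<\rho'$ and let $f$ be continuous. Suppose that $\hat f$ converges absolutely for $0<\re\lambda<\rho$ and extends meromorphically to $0<\re\lambda<\rho'$, and that:
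\begin{enumerate}[(i)]
\item $\hat f(\lambda)\to0$ as $|\im\lambda|\to\infty$, uniformly on closed substrips, and $\hat f$ is integrable near infinity on each vertical line;
\item $\hat f$ has no pole on $\re\lambda=\rho$ other than $\rho$;
\item $(\rho-\lambda)^{k+1}\hat f(\lambda)\to v$ as $\lambda\to\rho$, for an integer $k\ge0$.
\end{enumerate}
Then $f(s)/(|s|^ke^{\rho s})\to v/k!$ as $s\to-\infty$.
\end{lemma}

\begin{proof}
By (i), each closed substrip contains finitely many poles. So there is $x\in(\rho,\rho')$ such that $\rho$ is the only possible pole in $\rho/2\le\re\lambda\le x$. Invert the transform on $\re\lambda=\rho/2$ and move the line to $\re\lambda=x$:
\[
f(s)=-\operatorname*{Res}_{\lambda=\rho}\,e^{\lambda s}\hat f(\lambda)+\frac1{2\pi\ii}\int_{\re\lambda=x}e^{\lambda s}\hat f(\lambda)\,d\lambda .
\]
The integral is $O(e^{xs})$. The first term is $e^{\rho s}$ times the sum of $v(-s)^k/k!$ and lower powers of $s$.
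\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
Let $\alpha=\min\{\lambda_c,\nu_c\}$, and regard $G=G(U,V)$ and $g_0=g_0(U,V)$ as functions of $s$. We apply Lemma~\ref{lemR} to $V$ with $\rho=\lambda_c$ and to $W$ with $\rho=\alpha$. In both cases $\rho'=\lambda_c+\alpha$.

\smallskip
{\bf Step 1}. {\it The transforms extend and satisfy {\rm(i)}.}
By Corollary~\ref{corB} (a) and boundedness, $V=O(e^{\gamma s})$ on $\R$ for every $\gamma\in(0,\lambda_c)$. By Lemma~\ref{lemU}, $W=O(e^{\gamma s})$ for every $\gamma\in(0,\alpha)$. Then \eqref{G} gives $G=O(e^{\gamma s})$ for every $\gamma\in(0,\rho')$. Hence $\hat G$ is holomorphic in $0<\re\lambda<\rho'$ and bounded on closed substrips. By Plancherel's theorem it is square integrable on vertical lines.

Transforming \eqref{eqV} for $0<\re\lambda<\lambda_c$ and \eqref{eqW} for $0<\re\lambda<\alpha$, we get
\begin{equation}\label{lap}
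Q_c(\lambda)\hat V=\hat G,\qquad\Delta_c(\lambda)\hat W=\hat g_0=1_n^\top(KB\hat V-\hat G).
\end{equation}
The entire function $m$ is bounded on vertical strips of finite width. On such strips, $Q_c^{-1}$ and $1/\Delta_c$ are therefore $O(1/|\im\lambda|)$ as $|\im\lambda|\to\infty$. Thus \eqref{lap} extends $\hat V$ and $\hat W$ meromorphically to $0<\re\lambda<\rho'$, and (i) follows from the Cauchy--Schwarz inequality.

\smallskip
{\bf Step 2}. {\it Condition {\rm(ii)} holds.}
For real $x$ and real $\theta\ne0$ we have $\re m(x+\ii\theta)<m(x)$. Consequently,
\[
|Q_c(\lambda_c+\ii\theta)_{ii}|\,(\psi_c)_i>-Q_c(\lambda_c)_{ii}\,(\psi_c)_i=\sum_{j\ne i}P_{ij}(\psi_c)_j .
\]
So $Q_c(\lambda_c+\ii\theta)\diag(\psi_c)$ is strictly diagonally dominant, hence invertible. Likewise $\re\Delta_c(\alpha+\ii\theta)>\Delta_c(\alpha)\ge0$. By \eqref{lap}, (ii) holds for $\hat V$ and then for $\hat W$.

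\smallskip
{\bf Step 3}. {\it The leading terms.}
By (G2) and (C), $g_0>0$ on $\R$, so $W\not\equiv0$ by \eqref{eqW}. By \eqref{G}, the vector $\hat G(\lambda_c)$ is then nonnegative and nonzero. For real $\lambda$, let $\varphi(\lambda)^\top$ be the left Perron vector of $Q_c(\lambda)$, which is positive and continuous in $\lambda$. As $\lambda\uparrow\lambda_c$,
\[
\kappa_c(\lambda)\,\varphi(\lambda)^\top\hat V(\lambda)=\varphi(\lambda)^\top\hat G(\lambda)\longrightarrow\varphi(\lambda_c)^\top\hat G(\lambda_c)>0 .
\]
Since $\hat V(\lambda)>0$, Lemma~\ref{lemK} (b) shows that $|\hat V(\lambda)|$ is comparable to $(\lambda_c-\lambda)^{-p_c-1}$. Thus (iii) holds with $k=p_c$ and a nonzero vector $v\ge0$. By \eqref{lap}, $Q_c(\lambda_c)v=0$, so $v=A_c\psi_c$ with $A_c>0$. Lemma~\ref{lemR} gives the first limit.

Finally, consider $\hat W=\hat g_0/\Delta_c$ as $\lambda\uparrow\alpha$. If $\alpha=\lambda_c$, the numerator is asymptotic to $KA_c|B\psi_c|(\alpha-\lambda)^{-p_c-1}$, and $|B\psi_c|>0$. Otherwise it tends to $\hat g_0(\alpha)\in(0,\infty)$. If $\alpha=\nu_c$, the denominator is asymptotic to $|\Delta_c'(\nu_c)|(\alpha-\lambda)$. Otherwise it tends to $\Delta_c(\alpha)>0$. In every case (iii) holds with $k=\mu_c$ and a positive limit. Lemma~\ref{lemR} gives the second limit.
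\end{proof}

\appendix
\section{Proof of Proposition~\ref{propS}}

We use the usual exponential barriers, as in \cite{CW}. Working on the whole line, we need neither truncated problems nor differential inequalities at the corners of the barriers.

Write $\lambda=\lambda_c$. By Lemma~\ref{lemK}, we can fix $\varepsilon\in(0,\lambda)$ with $\Delta_c(\varepsilon)>0$ and $\kappa_c(\lambda+\varepsilon)<0$. Let $\tilde\psi$ be the right Perron vector of $Q_c(\lambda+\varepsilon)$. Let $\mathcal S$ be the set of continuous $(W,V)$ on $\R$ such that
\begin{gather*}
0\le W\le\min\{K,a_0e^{\varepsilon s}\},\\
\max\{0,\ e^{\lambda s}\psi_c-a_1e^{(\lambda+\varepsilon)s}\tilde\psi\}\le V\le\min\{q,e^{\lambda s}\psi_c\},
\end{gather*}
where $a_0,a_1$ are chosen as follows. The upper bound for $V$ gives $|V|\le Ce^{\varepsilon s}$. So $g_0(K-W,V)\le C_0e^{\varepsilon s}$ on $\mathcal S$, with $C_0$ independent of $a_0$ and $a_1$. Fix $a_0\ge C_0/\Delta_c(\varepsilon)$. By \eqref{G}, we then have $G(K-W,V)\le C_1e^{(\lambda+\varepsilon)s}\tilde\psi$ on $\mathcal S$, with $C_1$ independent of $a_1$. Fix $a_1\ge C_1/|\kappa_c(\lambda+\varepsilon)|$ so large that the lower barrier stays below $q$. Then $\mathcal S$ is nonempty.

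Let $\beta=d_0+\delta+|\chi|+\max_i(d_i+|m_{ii}|)$ and $\Gamma(V)=\sum_{i,j}g^0_{ij}(V_j)\le|\chi|$. System \eqref{tw} is equivalent to $cW'+\beta W=\Phi_0$ and $cV'+\beta V=\Phi$, where
\begin{align*}
\Phi_0&=d_0J*W+\big(\beta-d_0-\delta-\Gamma(V)\big)W+K\Gamma(V),\\
\Phi&=DJ*V+(\beta I_n-D)V+g(K-W,V)=LV-G(K-W,V).
\end{align*}
Here $LV=DJ*V+(\beta I_n-D+P)V$. This operator preserves order, and $L(e^{\xi s}\psi)=(\beta+c\xi+\kappa_c(\xi))e^{\xi s}\psi$ whenever $\psi$ is the right Perron vector of $Q_c(\xi)$. On $\mathcal S$, the choices of $\beta,q,a_0,a_1$ therefore give
\begin{gather*}
0\le\Phi_0\le(\beta-\delta)K,\qquad 0\le\Phi\le\beta q+\MM q+K\chi\le\beta q,\\
\Phi_0\le\big(\beta+c\varepsilon-\Delta_c(\varepsilon)\big)a_0e^{\varepsilon s}+C_0e^{\varepsilon s}\le(\beta+c\varepsilon)a_0e^{\varepsilon s},\\
(\beta+c\lambda)e^{\lambda s}\psi_c-a_1\big(\beta+c(\lambda+\varepsilon)\big)e^{(\lambda+\varepsilon)s}\tilde\psi\le\Phi\le(\beta+c\lambda)e^{\lambda s}\psi_c .
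\end{gather*}

The operator $Rh(s)=c^{-1}\int_{-\infty}^se^{-\beta(s-t)/c}h(t)\,dt$ preserves order and maps $(\beta+c\xi)e^{\xi s}$ to $e^{\xi s}$ for $\xi\ge0$. Hence $(W,V)\mapsto(R\Phi_0,R\Phi)$ maps $\mathcal S$ into itself. The set $\mathcal S$ is convex and closed under locally uniform convergence. The image of the map is uniformly bounded and uniformly Lipschitz, hence relatively compact, and the map is continuous by dominated convergence. The Schauder--Tychonoff theorem provides a fixed point, which gives a bounded $\mathcal C^1$ solution $(U,V)=(K-W,V)$ of \eqref{tw}.

The bounds defining $\mathcal S$ show that $V\le q$, that $(U,V)(-\infty)=E_0$, and that $V>0$ near $-\infty$. Since $\Phi\ge0$, the function $e^{\beta s/c}V(s)$ is nondecreasing, so $V>0$ on $\R$. Finally, $W=R\Phi_0\le(1-\delta/\beta)K$, so $U>0$. \qed

\begin{thebibliography}{99}

\bibitem{CC} J. Carr and A. Chmaj, \emph{Uniqueness of travelling waves for nonlocal monostable equations}, Proc. Amer. Math. Soc. 132 (2004), 2433--2439.

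\bibitem{CW} B.-S. Chen and C.-H. Wu, \emph{Harnack-type inequalities and traveling waves for non-cooperative nonlocal diffusion systems}, arXiv:2608.11107 (2026).

\bibitem{CG} X. Chen and J.-S. Guo, \emph{Uniqueness and existence of traveling waves for discrete quasilinear monostable dynamics}, Math. Ann. 326 (2003), 123--146.

\bibitem{Co} J. E. Cohen, \emph{Convexity of the dominant eigenvalue of an essentially nonnegative matrix}, Proc. Amer. Math. Soc. 81 (1981), 657--658.

\bibitem{CH} J. Coville and F. Hamel, \emph{On generalized principal eigenvalues of nonlocal operators with a drift}, Nonlinear Anal. 193 (2020), 111569.

\bibitem{Dix} J. G. Dix, \emph{Improved oscillation criteria for first-order delay differential equations with variable delay}, Electron. J. Differential Equations 2021 (2021), No. 32, 1--12.

\bibitem{Gi} L. Girardin, \emph{Non-cooperative Fisher--KPP systems: traveling waves and long-time behavior}, Nonlinearity 31 (2018), 108--164.

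\bibitem{Ki} J. F. C. Kingman, \emph{A convexity property of positive matrices}, Quart. J. Math. Oxford (2) 12 (1961), 283--284.

\bibitem{LSS} G. Ladas, Y. G. Sficas and I. P. Stavroulakis, \emph{Necessary and sufficient conditions for oscillations}, Amer. Math. Monthly 90 (1983), 637--640.

\bibitem{LWZ} K.-Y. Lam, X. Wang and T. Zhang, \emph{Traveling waves for a class of diffusive disease-transmission models with network structures}, SIAM J. Math. Anal. 50 (2018), 5719--5748.

\bibitem{MP} J. Mallet-Paret, \emph{The Fredholm alternative for functional differential equations of mixed type}, J. Dynam. Differential Equations 11 (1999), 1--47.

\bibitem{TZ} H. Tong and T. Zhou, \emph{Generalized principal eigenvalues for nonlocal operators with drift}, arXiv:2611.06316 (2026).

\bibitem{ZLW} G.-B. Zhang, W.-T. Li and Z.-C. Wang, \emph{Spreading speeds and traveling waves for nonlocal dispersal equations with degenerate monostable nonlinearity}, J. Differential Equations 252 (2012), 5096--5124.

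\end{thebibliography}
\end{document}
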